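\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Additive functionals and Canonical Quantum Field Theory in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We prove that a Wightman theory of scalar and spin one-half fields in four spacetime dimensions is free, provided its time-zero fields are canonical, irreducible and regular in a sense made precise in the text. For scalar fields such a theorem was known above four dimensions, while in four dimensions a quartic coupling could not be excluded. The Hamiltonian is treated as an additive functional of the field configuration. Its derivatives are split into pieces of small support, and a short distance limit shows that the marginal ones vanish.
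\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper answers, in four spacetime dimensions, an old question about canonical quantization. Suppose that some scalar fields and their time derivatives exist at a sharp time, satisfy the canonical commutation relations, and form a complete set of variables. Can these fields interact? We show that they cannot, even in the presence of canonical fields of spin one-half.

Rigorous results on the absence of interaction come from two directions. The first is constructive. Limits of ferromagnetic lattice $\phi^4$ models are Gaussian above four dimensions \cite{Aiz82,Fro82} and in four dimensions \cite{ADC21}. These theorems do not apply to a theory which is not known to be such a limit.

The second direction is axiomatic and makes no reference to an approximation scheme. Powers \cite{Pow67} proved that an irreducible canonical Fermi field, whose time derivative exists at a sharp time, is free in two or more space dimensions. Bose fields are unbounded, and the estimates needed for them were obtained by Herbst \cite{Her76} within the formalism of Araki \cite{Ara60}. Using these, Baumann \cite{Bau87} proved that an irreducible canonical scalar field is free in more than four spacetime dimensions. He later considered Bose and Fermi fields together \cite{Bau88}. In four dimensions his method only restricts the self-interaction to resemble that of a formal $\phi^4$ theory. Later accounts can be found in \cite{Str13,Kla16}. To our knowledge the four-dimensional case has remained open.

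We borrow the language of additivity from the treatment of locality in algebraic classical field theory by Brunetti and Moro \cite{BM22}, which builds on \cite{BFR19} (see also \cite{BDLR18}). There a functional on configuration space is additive exactly when its higher derivatives are supported on the thin diagonal. Additivity allows a Lagrangian to be cut into pieces of arbitrarily small support, and under a regularity condition it forces dependence on finitely many derivatives of the field. We use this language for an operator valued functional, the Hamiltonian of the quantum theory. Its derivatives are iterated commutators with the time-zero fields. Cutting them into cells of size $\eps$ leads to the sums already estimated by Powers and Baumann.

The difficulty in four dimensions is that the quartic coupling is marginal. There are about $\eps^{-3}$ cells, and Herbst's estimates bound each contribution by $O(\eps^3)$. We improve this to $o(\eps^3)$. The canonical relations make the rescaled correlation functions relatively compact, and they also make the rescaled field $\Box\phi$ annihilate the vacuum in the limit. Locality then removes $\Box\phi$ from every position in the limiting correlation functions. This last step is the argument of the Federbush--Johnson and Jost--Schroer theorem \cite{FJ60,SW64,Poh69}. Short distance limits obtained by compactness are familiar from \cite{BV95}. The new point is that together they control the marginal commutators.

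Our domain assumptions are spelled out in Section 2, and we do not claim that they agree clause by clause with those of \cite{Bau87}. The step that was missing there, Theorem \ref{thm:marginal}, uses only the existence of the time-zero fields and their time derivatives, the canonical relations, and Herbst's energy inequality. The last of these is automatic when there is a mass gap.

The paper is arranged as follows.

Section 2 recalls the facts about Wightman fields that we need and defines canonical, regular and irreducible theories.

Section 3 introduces the derivatives of the energy and their weights. Its main result, Lemma \ref{lem:cells}, is the decomposition into cells.

Section 4 studies the short distance limit. It ends with Theorem \ref{thm:marginal}, by which all derivatives of weight at least three vanish.

Section 5 contains Theorem \ref{thm:free}, which states that a regular irreducible canonical theory is free.

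In Section 6 we specialize to quartic and Yukawa couplings and show by an example that irreducibility is needed. Section 7 discusses the scope of the results.

The Appendix passes from the commutation relations to their exponentiated consequences, including the energy inequality. It depends only on Section 2.

\section{Canonical setting}

\subsection{Preliminaries}

Points of Minkowski space $\R^4$ are written $x=(t,\bx)$. By a \emph{theory} we mean a Wightman theory \cite{SW64} with Hilbert space $\HH$, Hamiltonian $H$ and unique vacuum $\Omega$, generated by finitely many Hermitian scalar fields $\phi_a$ and finitely many left-handed Weyl fields $\psi$. Either family may be empty, and Dirac and Majorana fields are covered by this description. Scalars are even and spinors are odd. The bracket $[\cdot,\cdot]$ is the graded commutator, and it vanishes on spacelike separated fields.

We replace the components of the Weyl fields by the Hermitian fields $(\psi+\psi^*)/\sqrt2$ and $(\psi-\psi^*)/(i\sqrt2)$, which we enumerate as $\chi_r$. On these the Weyl operator reads $\partial_t-\alpha\cdot\nabla$, with three constant real symmetric matrices $\alpha^k$. The fields
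\[
 J_a\doteq(\partial_t^2-\Delta)\phi_a\ ,\qquad S\doteq(\partial_t-\alpha\cdot\nabla)\chi
\]
are called the \emph{sources}. Test functions are real, $\|f\|$ is the $L^2$ norm, and scalar products are antilinear in the first entry.

We shall use three standard facts.

\begin{itemize}
\item[(W1)] A tempered distribution whose Fourier transform is supported in a product of closed forward light cones, and which vanishes on a nonempty open set, is zero \cite[Chapter 2, Theorem 2-17]{SW64}. By the spectrum condition this applies to Wightman functions, written in difference variables.

\item[(W2)] Let $O$ be the product of an open interval and an open ball. Let $\PP(O)$ be the algebra generated by the fields smeared with test functions $\eta\otimes f$ supported in $O$. Then $\PP(O)\Omega$ is dense, by the Reeh--Schlieder theorem \cite[Theorem 4-2]{SW64}. It is also a core for $H$. Indeed, if $\xi$ is orthogonal to $(1+H)\PP(O)\Omega$, then (W1) applies to $\langle\xi,(1+H)A_1(x_1)\cdots A_n(x_n)\Omega\rangle$ for any fields $A_i$. So $\xi$ is orthogonal to the image under $1+H$ of the whole Wightman domain, which is a core.

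\item[(W3)] The Fourier transform of the two-point function of $\phi_a$ is, apart from a multiple of $\delta(p)$, a superposition of the invariant measures $d^3\bp/2p^0$ on the positive mass shells, with a positive weight $d\rho(m^2)$ \cite{Kal52,Leh54}. For each Weyl field, $\langle\psi\psi^*\rangle$ and $\langle\psi^*\psi\rangle$ are such superpositions too, with positive weights $\rho_\pm$ and an additional matrix factor $p^0+\sigma\cdot\bp$, transposed in the second case. The Weyl operator has symbol proportional to $p^0-\sigma\cdot\bp$.
\end{itemize}

\subsection{Fields at a sharp time}

We call $\phi_a$, $\pi_a\doteq\partial_t\phi_a$ and $\chi_r$ the \emph{basic fields}. The first assumption is that they exist at a sharp time together with their time derivatives.

\begin{itemize}
\item[(C1)] For all basic fields $A_i$ and all $f_i\in C^\infty_c(\R^3)$, the $\HH$-valued distribution
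\[
 (t_1,\dots,t_n)\mapsto A_1(t_1,f_1)\cdots A_n(t_n,f_n)\Omega
\]
is a function of class $C^1$.
\end{itemize}

Let $\DD$ be the span of the integrals of these functions against products of compactly supported measures in the $t_i$, point masses included. Let $\DD'\supset\DD$ be defined in the same way, allowing one factor to be replaced by its time derivative, which we denote by a dot.

The basic fields act on $\DD$ and on $\DD'$, and the dotted fields map $\DD$ to $\DD'$. These actions are well defined because $\DD$ is dense and each field can be moved across a scalar product with a vector of $\DD$. Translating all times at once shows that $\DD$ lies in the domain of $H$, that $H\DD\subset\DD'$, and that $i[H,A(t,f)]=\dot A(t,f)$ on $\DD$. Locality extends to sharp times by continuity. From now on $A(f)$ means $A(0,f)$ when $f$ is a function on $\R^3$.

\begin{definition}
A theory is \emph{canonical} if it satisfies (C1) and
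\begin{itemize}
\item[(C2)] $[\phi_a(f),\pi_b(g)]=i\delta_{ab}\int fg$ and $[\chi_r(f),\chi_s(g)]=\delta_{rs}\int fg$ on $\DD$, all other brackets of basic fields at time zero being zero.
\end{itemize}
\end{definition}

By translation these relations hold at every time, and by symmetry of the fields they hold on $\DD'$. They imply that $\chi_r(f)$ is bounded, with norm $\|f\|/\sqrt2$.

Recall that $\Psi$ is an \emph{analytic vector} for $X$ if $\|X^k\Psi\|\le C^{k+1}k!$ for some $C$ and all $k$.

\begin{definition}
A canonical theory is \emph{regular} if
\begin{itemize}
\item[(C3)] each operator $X=\sum_a\big(\phi_a(f_a)+\pi_a(g_a)\big)$ has $\Omega$ as an analytic vector and has a self-adjoint extension $\overline X$, and the unitaries $e^{i\overline X}$ satisfy the Weyl relations and commute with the $\chi_r(f)$.
\end{itemize}
A regular theory is \emph{irreducible} if
\begin{itemize}
\item[(C4)] every bounded operator commuting with all the $e^{i\overline X}$ and $\chi_r(f)$ is a multiple of the identity.
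\end{itemize}
\end{definition}

Free fields in their Fock representations satisfy (C1)--(C4). Much of what follows needs only the \emph{energy inequality} of Herbst \cite{Her76},
\begin{equation}\label{eq:E}
 |\langle\Psi,\pi_a(f)\Psi\rangle|\le\langle\Psi,H\Psi\rangle+\tfrac12\|f\|^2\|\Psi\|^2\ ,\qquad\Psi\in\DD\ .
\end{equation}
By Proposition \ref{prop:E}, it holds in every canonical theory which is regular or has a mass gap.

We call an operator $K:\DD\to\DD'$ \emph{admissible} if it is an even or odd polynomial in time-zero basic and dotted fields, with at most one dotted factor in each term, and if $K$ or $iK$ is symmetric.

\begin{lemma}\label{lem:sep}
An admissible operator which annihilates $\Omega$ is zero.
\end{lemma}

\begin{proof}
Choose $O$ spacelike to the supports of the test functions in $K$. For every monomial $B\in\PP(O)$ we have $KB\Omega=\pm BK\Omega=0$. Hence $\langle B\Omega,K\Psi\rangle=\pm\langle KB\Omega,\Psi\rangle=0$ for all $\Psi\in\DD$, and (W2) gives $K\Psi=0$.
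\end{proof}

\section{Derivatives of the energy}

Conjugation by $e^{i\pi(g)}$ translates the configuration $\phi$ by $g$. Thus $g\mapsto e^{i\pi(g)}He^{-i\pi(g)}$ may be viewed as an operator valued functional on configuration space. Its first derivative is $-\dot\pi$, and its higher derivatives are iterated commutators of $\dot\pi$ with $\pi$. By locality they are supported on the thin diagonal, which is the infinitesimal form of additivity in \cite{BM22}. We only need these derivatives. We subtract from them the contribution of the massless free Hamiltonian, and we also allow odd directions.

\begin{definition}\label{def:K}
Let $k\ge1$, let each $X_i$ be one of the fields $\pi_a$, $\chi_r$, and let $Y$ be one of the sources $J_a$, $S_r$. The associated \emph{derivative of the energy} is
\[
 K(g_1,\dots,g_k;g)\doteq\big[X_1(g_1),\big[X_2(g_2),\dots[X_k(g_k),Y(g)]\dots\big]\big]\ .
\]
Let $p$ be a real homogeneous polynomial of degree $d\ge0$ in $\bx_1-\bx,\dots,\bx_k-\bx$. We define $pK$ by expanding $p$ into monomials in $\bx_1,\dots,\bx_k,\bx$ and multiplying the test functions accordingly. Its \emph{weight} is
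\[
 |pK|\doteq d+w(Y)+\sum_{i=1}^kw(X_i)\ ,\qquad w(\pi)=1\ ,\quad w(\chi)=\tfrac32\ ,\quad w(J)=0\ ,\quad w(S)=\tfrac12\ .
\]
\end{definition}

All the operators $pK$ are admissible.

\begin{lemma}\label{lem:alg}
In a canonical theory the following hold on $\DD$.
\begin{itemize}
\item[$(i)$] $K$ is graded symmetric in the pairs $(X_1,g_1),\dots,(X_k,g_k)$.
\item[$(ii)$] Each $\phi_a(f)$ commutes with the time-zero sources and with every $K$.
\item[$(iii)$] $[\pi_a(f),\dot\pi_b(g)]=[\pi_b(g),\dot\pi_a(f)]$ and $[\dot\pi_a(f),\chi_r(g)]=-[\pi_a(f),\dot\chi_r(g)]$.
\end{itemize}
\end{lemma}

\begin{proof}
Brackets of basic fields are multiples of the identity, so $(i)$ follows from the Jacobi identity. Differentiating (C2) with respect to the common time gives $[\dot A,B]+[A,\dot B]=0$ for any two basic fields. This proves $(iii)$. It also gives $[\phi,\dot\pi]=-[\pi,\pi]=0$ and $[\phi,\dot\chi]=-[\pi,\chi]=0$. So $\phi$ commutes with the sources, and the Jacobi identity completes the proof of $(ii)$.
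\end{proof}

Fix $\eta\in C^\infty_c(-1,1)$ with $\int\eta=1$, and put $\eta_\eps(t)=\eps^{-1}\eta(t/\eps)$. Let $(pK)_\eps$ be obtained from $pK$ by replacing every time-zero field $A(f)$ with the Wightman field $A(\eta_\eps\otimes f)$. By (C1),
\begin{equation}\label{eq:limit}
 (pK)_\eps\,\Omega\longrightarrow pK\,\Omega\qquad\text{as }\eps\to0\ .
\end{equation}
The next lemma is the operator counterpart of the splitting of a generalized Lagrangian in \cite{BM22}. For a function $\theta$ on $\R^3$ and $\nu\in\mathbb Z^3$ we write $\theta^{\eps,\nu}(\bx)=\theta(\bx/\eps-\nu)$.

\begin{lemma}\label{lem:cells}
There are $\theta,\theta_1,\dots,\theta_k\in C^\infty_c(\R^3)$ such that for all $\eps\in(0,1]$
\begin{equation}\label{eq:cells}
 (pK)_\eps(g_1,\dots,g_k;g)=\sum_{\nu\in\mathbb Z^3}(pK)_\eps\big(\theta_1^{\eps,\nu}g_1,\dots,\theta_k^{\eps,\nu}g_k;\theta^{\eps,\nu}g\big)\ .
\end{equation}
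For fixed $g$ the sum has $O(\eps^{-3})$ nonzero terms.
\end{lemma}

\begin{proof}
It suffices to treat $p=1$. Choose $\theta$ supported in $|\bx|\le2$ with $\sum_\nu\theta(\bx-\nu)=1$. Put $r_k=2$ and $r_{i-1}=r_i+4$. Choose $\theta_i$ equal to $1$ for $|\bx|\le r_i+3$ and supported in $|\bx|\le r_i+4$.

Write $g=\sum_\nu\theta^{\eps,\nu}g$, fix $\nu$, and proceed from $i=k$ down to $i=1$. At stage $i$, the operator to be bracketed with $X_i$ is a polynomial in fields localized in $|t|\le\eps$, $|\bx-\eps\nu|\le\eps r_i$. The function $\eta_\eps\otimes(1-\theta_i^{\eps,\nu})g_i$ is supported in $|t|\le\eps$, $|\bx-\eps\nu|\ge\eps(r_i+3)$, which is spacelike to that region. Hence $g_i$ can be replaced by $\theta_i^{\eps,\nu}g_i$. The resulting bracket is localized as required at stage $i-1$.

Finally, a term vanishes unless $\eps\nu$ is within distance $2\eps$ of the support of $g$.
\end{proof}

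\section{The short distance limit}

Throughout this section the theory is canonical and satisfies \eqref{eq:E}.

We assign dimension $1$ to $\phi_a$ and $\frac32$ to $\chi_r$, and let each derivative add $1$. The rescaled fields are
\[
 A^\eps(x)\doteq\eps^{\dim A}A(\eps x)\ .
\]
A change of variables shows that $\phi^\eps$ and $\chi^\eps$ generate a canonical theory with Hamiltonian $\eps H$, and that this theory satisfies \eqref{eq:E} with the same constants. The weights of Definition \ref{def:K} are $w(A)=3-\dim A$, so that
\begin{equation}\label{eq:scale}
 A\big(\eta_\eps\otimes f(\cdot/\eps)\big)=\eps^{w(A)}A^\eps(\eta\otimes f)\ .
\end{equation}

\begin{lemma}\label{lem:bounded}
Let each of $A_1,\dots,A_n$ be one of the fields $\partial_\mu\phi_a$, $\chi_r$, or a derivative of one of them. Then the distributions $\langle\Omega,A_1^\eps(x_1)\cdots A_n^\eps(x_n)\Omega\rangle$, $\eps>0$, form a bounded subset of $\mathcal S'(\R^{4n})$.
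\end{lemma}

\begin{proof}
Further derivatives can be moved to the test functions, so we consider only $\partial_\mu\phi_a$ and $\chi_r$. By the kernel theorem and the scaling property just noted, it suffices to bound $\|A_1(F_1)\cdots A_n(F_n)\Omega\|$ by a product of Schwartz seminorms that do not depend on the theory. Put $\|\Psi\|_s=\|(1+H)^{s/2}\Psi\|$.

Apply \eqref{eq:E} to $f/\|f\|$, translate in time and integrate. This gives
\[
 |\langle\Psi,\pi_a(F)\Psi\rangle|\le\|\Psi\|_1^2\int\|F(t,\cdot)\|\,dt\ ,
\]
first for $\Psi\in\DD$ and finite sums $F$ of product test functions. By continuity it holds for all Schwartz functions $F$ and all $\Psi$ in the Wightman domain. The same inequality holds for $\chi_r$, since $\|\chi_r(f)\|\le\|f\|$.

Let $u$ be a future directed unit timelike vector. A Lorentz transformation carries $\pi_a$ to $u^\mu\partial_\mu\phi_a$ and $H$ to $u\cdot P$. By the spectrum condition, $u\cdot P\le C_uH$. Four such vectors span $\R^4$, so there is a fixed Schwartz seminorm $q$ with
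\[
 |\langle\Psi,A(F)\Psi\rangle|\le q(F)\|\Psi\|_1^2\qquad\text{for }A=\partial_\mu\phi_a,\ \chi_r\ .
\]
As $A(F)$ is symmetric, this means $\|A(F)\Psi\|_{-1}\le q(F)\|\Psi\|_1$.

From $[H,A(F)]=iA(\partial_tF)$ we get
\[
 (1+H)^lA(F)=\sum_{s=0}^l\binom ls i^sA(\partial_t^sF)(1+H)^{l-s}\ .
\]
Hence $\|A(F)\Psi\|_{2l-1}\le q_l(F)\|\Psi\|_{2l+1}$ for fixed seminorms $q_l$. Using this for $l=1,\dots,n$, and noting that $\|\Omega\|_s=1$, we find $\|A_1(F_1)\cdots A_n(F_n)\Omega\|\le q_1(F_1)\cdots q_n(F_n)$.
\end{proof}

\begin{lemma}\label{lem:source}
For every source $Y$ and every $F\in\mathcal S(\R^4)$ we have $\|Y^\eps(F)\Omega\|\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The relations (C2) give
\[
 \langle\phi_a(f)\Omega,H\phi_a(f)\Omega\rangle=\tfrac12\|f\|^2\ ,\qquad \|\psi_A(f)\Omega\|^2+\|\psi_A(f)^*\Omega\|^2=\|f\|^2
\]
for each component $\psi_A$ of a Weyl field. Inserting (W3), and summing over $A$ in the second identity, we obtain the usual sum rules: the measures $\rho$ and $\rho_\pm$ have finite total mass. Rescaling the fields pushes these measures forward under $m\mapsto\eps m$.

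Write $\omega_\mu=(|\bp|^2+\mu^2)^{1/2}$. For a scalar field,
\[
 \|J_a^\eps(F)\Omega\|^2=\int G(\eps m)\,d\rho(m^2)\ ,\qquad G(\mu)=c\,\mu^4\int|\widehat F(\omega_\mu,\bp)|^2\frac{d^3\bp}{2\omega_\mu}\ .
\]
For a Weyl field we use that, on the shell of mass $m$, the matrix
\[
 (p^0-\sigma\cdot\bp)(p^0+\sigma\cdot\bp)(p^0-\sigma\cdot\bp)=m^2(p^0-\sigma\cdot\bp)
\]
has norm at most $2p^0m^2$. Therefore
\[
 \|S_r^\eps(F)\Omega\|^2\le\int G'(\eps m)\,d(\rho_++\rho_-)(m^2)\ ,\qquad G'(\mu)=c'\mu^2\int|\widehat F(\omega_\mu,\bp)|^2d^3\bp\ .
\]
Here $c,c'$ are numerical constants. Since $\widehat F$ decreases rapidly, $G$ and $G'$ are bounded on $[0,\infty)$, and both tend to zero as $\mu\to0$. Dominated convergence concludes the proof.
\end{proof}

Lemma \ref{lem:source} controls a source standing next to the vacuum. In an iterated commutator the source also occurs between other fields, and for those terms we need locality and compactness.

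\begin{proposition}\label{prop:limit}
Let $A_1,\dots,A_n$ be as in Lemma \ref{lem:bounded}, and suppose that some $A_j$ is a source. Then
\[
 W^\eps\doteq\langle\Omega,A_1^\eps(x_1)\cdots A_n^\eps(x_n)\Omega\rangle\longrightarrow0\qquad\text{as }\eps\to0\ ,
\]
uniformly on bounded subsets of $\mathcal S(\R^{4n})$.
\end{proposition}

\begin{proof}
Suppose first that $j=n$. On product test functions,
\[
 |W^\eps(F_1\otimes\cdots\otimes F_n)|\le\|A^\eps_{n-1}(F_{n-1})\cdots A_1^\eps(F_1)\Omega\|\,\|A_n^\eps(F_n)\Omega\|\ .
\]
The first factor is bounded by Lemma \ref{lem:bounded}, and the second tends to zero by Lemma \ref{lem:source}. Since the family $W^\eps$ is bounded, it tends to zero in $\mathcal S'$.

Now let $j$ be arbitrary. By Lemma \ref{lem:bounded}, every sequence $\eps\to0$ has a subsequence along which $W^\eps$ converges to some $W\in\mathcal S'$. Consider the nonempty open set on which $x_j$ is spacelike to each of $x_{j+1},\dots,x_n$. There, by locality, $W^\eps$ coincides up to sign with the correlation function in which $A_j$ has been moved to the last place. By the first case, $W$ vanishes on this set.

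Each $W^\eps$ is translation invariant and satisfies the spectrum condition, with cones that do not depend on $\eps$. Both properties pass to $W$, so $W=0$ by (W1).

All limit points are therefore zero, and $W^\eps\to0$ in $\mathcal S'$. The convergence is uniform on bounded sets because the $W^\eps$ are equicontinuous and bounded subsets of $\mathcal S$ are relatively compact.
\end{proof}

\begin{theorem}\label{thm:marginal}
In a canonical theory satisfying \eqref{eq:E}, every operator $pK$ of weight $|pK|\ge3$ vanishes on $\DD$.
\end{theorem}

\begin{proof}
Fix the test functions and consider the term of index $\nu$ in \eqref{eq:cells}. Translate it by $-\eps\nu$, which does not change its norm on $\Omega$, and use \eqref{eq:scale}. The polynomial $p$ is invariant under translations and contributes a factor $\eps^d$. The norm of the term on $\Omega$ is thus
\[
 \eps^{|pK|}\,\big\|Q^{\eps,\nu}\Omega\big\|\ .
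\]
Here $Q^{\eps,\nu}$ is the same iterated bracket, with the same polynomial $p$, formed from the rescaled fields $X_i^\eps$, $Y^\eps$ and the test functions
\[
 \eta(t)\,\theta_i(\bx)\,g_i(\eps\bx+\eps\nu)\ ,\qquad \eta(t)\,\theta(\bx)\,g(\eps\bx+\eps\nu)\ .
\]
As $\eps\in(0,1]$ and $\nu\in\mathbb Z^3$ vary, these functions have supports in a fixed compact set, and each of their derivatives is uniformly bounded.

Expanding the brackets writes $\|Q^{\eps,\nu}\Omega\|^2$ as a fixed finite sum of rescaled correlation functions. Each contains the source $Y^\eps$, and each is evaluated on a test function from a fixed bounded subset of $\mathcal S$. By Proposition \ref{prop:limit},
\[
 \delta(\eps)\doteq\sup_\nu\|Q^{\eps,\nu}\Omega\|\longrightarrow0\ .
\]
Lemma \ref{lem:cells} now gives
\begin{equation}\label{eq:main}
 \|(pK)_\eps\Omega\|\le C\,\eps^{|pK|-3}\,\delta(\eps)\ .
\end{equation}
If $|pK|\ge3$ the right hand side tends to zero. Then $pK\Omega=0$ by \eqref{eq:limit}, and $pK=0$ by Lemma \ref{lem:sep}.
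\end{proof}

\begin{remark}
For weight greater than three it is enough to know that $\delta(\eps)$ is bounded. That is the power counting of \cite{Pow67,Bau87}. Proposition \ref{prop:limit} is needed for weight exactly three.
\end{remark}

\section{Structure of canonical theories}

We call an admissible operator \emph{central} if its graded commutators with all time-zero basic fields vanish. By Lemma \ref{lem:central}, in a regular irreducible theory an even central operator is a multiple of the identity and an odd one is zero.

\begin{theorem}\label{thm:free}
Every regular irreducible canonical theory in four spacetime dimensions is free. More precisely, there are a real symmetric matrix $M\ge0$ and a real matrix $\mu$ such that
\begin{equation}\label{eq:free}
 (\partial_t^2-\Delta+M)\big(\phi-\langle\Omega,\phi\,\Omega\rangle\big)=0\ ,\qquad(\partial_t-\alpha\cdot\nabla-\mu)\chi=0\ ,
\end{equation}
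and all truncated Wightman functions of order greater than two vanish.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:E} the energy inequality holds, so Theorem \ref{thm:marginal} applies. By Lemma \ref{lem:alg}$(ii)$, the fields $\phi_a(f)$ commute with the sources and with all their iterated brackets. To prove centrality we therefore only have to check the brackets with $\pi$ and $\chi$.

We also note that $\langle\Omega,[X(f),Y(g)]\Omega\rangle$ is given by a translation invariant distribution kernel. Indeed, by \eqref{eq:limit} it is a pointwise limit of such bilinear forms.

\medskip\noindent\textit{Step 1: the spinor equation.}
The derivatives $[\pi,[\chi,S]]$ and $[\chi,[\chi,S]]$ have weights $3$ and $\frac72$, so they vanish. Hence $[\chi_s(f),S_r(g)]$ is central and even, and equals its vacuum expectation value. Let $u_{rs}(\bx-\mathbf y)$ be its kernel. The derivative $[\chi,S]$ has weight $2$, so it is annihilated by any linear $p$. This says that $z^ku_{rs}(\mathbf z)=0$ for $k=1,2,3$. Thus $u_{rs}=\mu_{rs}\delta$, and $\mu_{rs}$ is real because the bracket is symmetric as an operator.

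Put $T_r(g)=S_r(g)-\sum_s\mu_{rs}\chi_s(g)$. This operator anticommutes with all $\chi(f)$ and commutes with all $\phi(f)$. By the Jacobi identity, so do $[\pi,T]$ and $[\pi,[\pi,T]]$. Moreover
\[
 [\pi,[\pi,[\pi,T]]]=[\pi,[\pi,[\pi,S]]]=0\ ,
\]
the weight being $\frac72$. So $[\pi,[\pi,T]]$ is central and odd, hence zero. Then $[\pi,T]$ is central and odd, hence zero. Finally $T$ itself is central and odd, hence zero. Translating in time gives the second equation in \eqref{eq:free}.

\medskip\noindent\textit{Step 2: the cubic derivative.}
By Step 1, $\dot\chi$ is linear in $\chi$ and so commutes with $\pi$. By Lemma \ref{lem:alg}$(iii)$, $\dot\pi$ commutes with $\chi$. Therefore $J$, and all its iterated commutators with $\pi$, commute with $\chi$ as well as with $\phi$.

The derivative $[\pi,[\pi,[\pi,J]]]$ has weight $3$ and vanishes. Hence
\[
 [\pi,[\pi,J]]=[\pi,[\pi,\dot\pi]]
\]
is central, and so it is a multiple of the identity. By Lemma \ref{lem:alg}$(i)$ and $(iii)$ it is a symmetric trilinear form in its three vector valued test functions.

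Let $X=\sum_a\pi_a(g_a)$, and define $H_0=H$ and $H_{l+1}=[H_l,X]$. We have just seen that $H_4=0$. Lemma \ref{lem:positive} with $\Psi=\Omega$ shows that the polynomial
\[
 t\mapsto\sum_{l=0}^3\frac{(it)^l}{l!}\langle\Omega,H_l\Omega\rangle
\]
is nonnegative on $\R$. Its cubic coefficient must vanish. Since $H_3=-i[X,[X,\dot X]]$, the trilinear form vanishes on the diagonal. By polarization, $[\pi,[\pi,J]]=0$.

\medskip\noindent\textit{Step 3: the scalar equation.}
It follows that $[\pi_a(f),J_b(g)]$ is central, so it equals its vacuum expectation value. Let $v_{ab}(\bx-\mathbf y)$ be its kernel. The derivative $[\pi,J]$ has weight $1$, so it is annihilated by any quadratic $p$. Thus $v_{ab}$ is a combination of $\delta$ and its first derivatives, and rotation invariance excludes the latter. We obtain
\[
 [\pi_a(f),J_b(g)]=iM_{ab}\int fg\ .
\]
The matrix $M$ is real because the commutator is antisymmetric as an operator, and it is symmetric by Lemma \ref{lem:alg}$(iii)$.

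Consequently $J_b(g)+\sum_aM_{ab}\phi_a(g)$ is central, and it equals its vacuum expectation value. The one-point function of $\phi$ is constant, so that of $J$ is zero. This gives the first equation in \eqref{eq:free}.

For $X$ as in Step 2 we have
\[
 0\le2\langle X\Omega,HX\Omega\rangle=\langle\Omega,[X,[H,X]]\Omega\rangle=\sum_a\|\nabla g_a\|^2+\sum_{a,b}M_{ab}\int g_ag_b\ .
\]
Replacing $g$ by $g(\cdot/R)$ and letting $R\to\infty$ shows that $M\ge0$.

\medskip\noindent\textit{Step 4: the correlation functions.}
The equations \eqref{eq:free} are linear and hyperbolic. Solving the Cauchy problem expresses the fields at any time as affine functions of the time-zero basic fields. By (C2), all graded commutators of fields are then multiples of the identity.

The rest is standard. The truncated functions of order $n\ge3$ are graded symmetric. The spectrum condition confines the momentum of the last argument to one half of the closed light cone, and by symmetry the same holds for every argument. The momenta add up to zero, so each of them vanishes. The truncated functions are therefore polynomials, and they vanish by the cluster property.
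\end{proof}

\section{Quartic and Yukawa couplings}

Consider the formal field equations of the general renormalizable theory of scalars and spinors,
\[
 J_a=-\frac{\partial V}{\partial\phi_a}(\phi)+(\text{terms bilinear in }\chi)\ ,\qquad S_r=\sum_s\Big(\mu_{rs}+\sum_ay_{rsa}\phi_a\Big)\chi_s\ ,
\]
where $V$ is a polynomial of degree at most four with fourth derivatives $\lambda_{abcd}$. The products on the right need a definition. Subtractions of lower degree do not affect the highest commutators, however, and canonical quantization prescribes
\begin{equation}\label{eq:vertices}
\begin{aligned}
 \big[\pi_a(g_1),[\pi_b(g_2),[\pi_c(g_3),J_d(g)]]\big]&=-i\lambda_{abcd}\int g_1g_2g_3g\ ,\\
 \big[\pi_a(g_1),[\chi_s(g_2),S_r(g)]\big]&=-iy_{rsa}\int g_1g_2g\ .
\end{aligned}
\end{equation}
We take \eqref{eq:vertices} as the definition of a canonical theory with bare couplings $\lambda$ and $y$.

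\begin{corollary}
If a canonical theory with a mass gap satisfies \eqref{eq:vertices}, then $\lambda=0$ and $y=0$. The same is true without a mass gap if \eqref{eq:E} holds.
\end{corollary}

\begin{proof}
In the first case \eqref{eq:E} follows from Proposition \ref{prop:E}. Both left hand sides of \eqref{eq:vertices} have weight $3$, so Theorem \ref{thm:marginal} applies.
\end{proof}

Neither (C3) nor (C4) enters this corollary. In Theorem \ref{thm:free}, on the other hand, irreducibility cannot be dropped. Let $\phi'$ and $\phi''$ be independent free fields with different masses, and consider the theory generated by the single field $\phi=(\phi'+\phi'')/\sqrt2$. It is canonical and regular, but $\phi$ satisfies no Klein--Gordon equation. The time-zero field $\phi'-\phi''$ commutes with $\phi$ and $\pi$, so (C4) fails.

\section{Conclusions and Outlook}

We have shown that in four spacetime dimensions the canonical relations, with the stated regularity and irreducibility, leave no room for an interaction among scalar and spin one-half fields. Locality reduces the derivatives of the energy to sums over small cells, and the short distance limit shows that the marginal sums tend to zero. The same estimate bounds the differential order of the surviving derivatives. In this respect it plays the part that the nonlinear Peetre theorem plays for classical functionals in \cite{BM22}.

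The results do not prove that every scalar Wightman theory in four dimensions is trivial. Condition (C2) excludes an infinite field strength renormalization. Condition (C1), like the corresponding hypothesis of Powers and Baumann, requires the time derivatives at a sharp time, and it implies $\int m^3d\rho(m^2)<\infty$.

The estimate \eqref{eq:main} concerns only smeared fields, and it does not use the existence of $\dot\pi$ and $\dot\chi$ at a sharp time. So the regularized marginal commutators tend to zero on the vacuum under weaker assumptions. We do not know how to deduce a field equation from this when the sources are merely quadratic forms at time zero. Theories with gauge fields also lie outside our hypotheses.

\appendix

\section{Integration of the commutation relations}

All theories in this appendix are canonical. The first lemma justifies the formal inequality $e^{-itX}He^{itX}\ge0$.

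\begin{lemma}\label{lem:positive}
Let $X$ be a real linear combination of operators $\phi_a(f)$ and $\pi_a(g)$, with a self-adjoint extension $\overline X$, and let $\Psi\in\DD$ be an analytic vector for $X$. Put $H_0=H$ and $H_{l+1}=[H_l,X]$ on $\DD$, and suppose that $H_{n+1}=0$. Then
\[
 \sum_{l=0}^n\frac{(it)^l}{l!}\langle\Psi,H_l\Psi\rangle\ge0\qquad\text{for all }t\in\R\ .
\]
\end{lemma}

\begin{proof}
For every complex polynomial $u$ we have $Hu(X)\Psi=\sum_{l\le n}u^{(l)}(X)H_l\Psi/l!$. Let $E$ be the spectral measure of $\overline X$, and put $\kappa_l=\langle E(\cdot)\Psi,H_l\Psi\rangle$. Then
\[
 0\le\langle u(X)\Psi,Hu(X)\Psi\rangle=\sum_{l=0}^n\frac1{l!}\int\overline{u}\,u^{(l)}\,d\kappa_l\doteq Q(u)\ .
\]
By analyticity there is $b>0$ such that $\Psi$ lies in the domain of $e^{2b|\overline X|}$. The Cauchy--Schwarz inequality gives $\int e^{2b|s|}d|\kappa_l|(s)<\infty$. Hence $Q$ is continuous on the Banach space $\mathcal B$ of $C^n$ functions on $\R$ with finite norm $\max_{l\le n}\sup_se^{-b|s|}|u^{(l)}(s)|$.

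The map $z\mapsto e^{izs}$ is holomorphic from the strip $|\operatorname{Im}z|<b$ to $\mathcal B$, and its Taylor coefficients at $0$ are polynomials in $s$. A continuous linear functional that vanishes on polynomials therefore vanishes on every $e^{its}$ with $t$ real. By the Hahn--Banach theorem $e^{its}$ is a limit of polynomials in $\mathcal B$. So $Q(e^{its})\ge0$, which is the assertion.
\end{proof}

\begin{proposition}\label{prop:E}
If a canonical theory is regular or has a mass gap, then it satisfies \eqref{eq:E}.
\end{proposition}

\begin{proof}
Let $X=\phi_a(f)$ with $f\ne0$. Then $H_1=-i\pi_a(f)$, $H_2=-\|f\|^2$ and $H_3=0$.

We first show that $\Omega$ is analytic for $X$. In a regular theory this is assumed. Suppose instead that $H\ge m_0>0$ on $\Omega^\perp$, and put $n_k=\|X^k\Omega\|$. The canonical relations give
\[
 2\langle X^k\Omega,HX^k\Omega\rangle=\langle\Omega,[X^k,[H,X^k]]\Omega\rangle=k^2\|f\|^2n_{k-1}^2\ .
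\]
Since $|\langle\Omega,X^k\Omega\rangle|\le n_1n_{k-1}$, the gap implies
\[
 n_k^2\le\Big(n_1^2+\frac{k^2\|f\|^2}{2m_0}\Big)n_{k-1}^2\ .
\]
Thus $n_k\le C^kk!$.

Now choose $O$ spacelike to $\{0\}\times\operatorname{supp}f$. For $B\in\PP(O)$,
\[
 \|X^kB\Omega\|^2=\langle B^*B\Omega,X^{2k}\Omega\rangle\le\|B^*B\Omega\|\,\|X^{2k}\Omega\|\ .
\]
As $(2k)!\le4^k(k!)^2$, the dense subspace $\PP(O)\Omega$ consists of analytic vectors. By Nelson's theorem \cite{Nel59}, a symmetric operator with a dense set of analytic vectors is essentially self-adjoint. Lemma \ref{lem:positive} with $t=\pm1$ then gives \eqref{eq:E} for $\Psi\in\PP(O)\Omega$.

Let $\Psi\in\DD$ be arbitrary. By (W2) there are $\Psi_j\in\PP(O)\Omega$ converging to $\Psi$ in the graph norm of $H$. With $L=H+\frac12\|f\|^2$, the case already proved gives
\[
 |\langle\Psi_j,\pi_a(f)\Psi_k\rangle|\le\|L^{1/2}\Psi_j\|\,\|L^{1/2}\Psi_k\|\ .
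\]
Let $k\to\infty$, using the symmetry of $\pi_a(f)$, and then let $j\to\infty$.
\end{proof}

\begin{lemma}\label{lem:central}
In a regular irreducible theory, let $K$ be an admissible operator whose graded commutators with all time-zero basic fields vanish. Then $K$ is a multiple of the identity, and $K=0$ if $K$ is odd.
\end{lemma}

\begin{proof}
We may assume that $K$ is symmetric. Let $\tau=1$ if $K$ is even and $\tau=-1$ if $K$ is odd. Let $X$ be as in (C3), and let $B$ be a monomial in the operators $\chi_r(f)$. For all $k\ge0$,
\[
 \langle K\Omega,BX^k\Omega\rangle=\tau\,\langle B^*X^k\Omega,K\Omega\rangle\ .
\]
This follows by commuting $K$ through $BX^k$, except when $K$ is odd and $B$ is even. In that case both sides vanish, since a rotation by $2\pi$ changes their signs.

The functions $\langle K\Omega,Be^{it\overline X}\Omega\rangle$ and $\tau\langle B^*e^{-it\overline X}\Omega,K\Omega\rangle$ are real analytic on $\R$, because $\Omega$ is an analytic vector. They have the same Taylor series at $0$, so they coincide. Therefore
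\begin{equation}\label{eq:dense}
 \langle K\Omega,Z\Omega\rangle=\tau\,\langle\Omega,ZK\Omega\rangle
\end{equation}
for $Z=Be^{i\overline X}$. By (C3) these operators span a unital $*$-algebra, and by (C4) this algebra is weakly dense in the bounded operators on $\HH$. So \eqref{eq:dense} holds for every bounded $Z$.

Taking $Z\xi=\langle\Omega,\xi\rangle K\Omega$ gives
\[
 \|K\Omega\|^2=\tau\,\langle\Omega,K\Omega\rangle^2\ .
\]
If $\tau=-1$, then $K\Omega=0$. If $\tau=1$, equality holds in the Cauchy--Schwarz inequality, so $K\Omega=c\,\Omega$ with $c$ real. Lemma \ref{lem:sep}, applied to $K$ or to $K-c$, finishes the proof.
\end{proof}

\begin{thebibliography}{BDLR18}

\bibitem[Aiz82]{Aiz82} M. Aizenman, \emph{Geometric analysis of $\phi^4$ fields and Ising models}, Commun. Math. Phys. 86 (1982), 1--48.

\bibitem[ADC21]{ADC21} M. Aizenman and H. Duminil-Copin, \emph{Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models}, Ann. of Math. 194 (2021), 163--235.

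\bibitem[Ara60]{Ara60} H. Araki, \emph{Hamiltonian formalism and the canonical commutation relations in quantum field theory}, J. Math. Phys. 1 (1960), 492--504.

\bibitem[Bau87]{Bau87} K. Baumann, \emph{On relativistic irreducible quantum fields fulfilling CCR}, J. Math. Phys. 28 (1987), 697--704.

\bibitem[Bau88]{Bau88} K. Baumann, \emph{On canonical irreducible quantum field theories describing bosons and fermions}, J. Math. Phys. 29 (1988), 1225--1230.

\bibitem[BDLR18]{BDLR18} C. Brouder, N. V. Dang, C. Laurent-Gengoux and K. Rejzner, \emph{Properties of field functionals and characterization of local functionals}, J. Math. Phys. 59 (2018), 023508.

\bibitem[BFR19]{BFR19} R. Brunetti, K. Fredenhagen and P. L. Ribeiro, \emph{Algebraic structure of classical field theory: kinematics and linearized dynamics for real scalar fields}, Commun. Math. Phys. 368 (2019), 519--584.

\bibitem[BM22]{BM22} R. Brunetti and A. Moro, \emph{Non-trivial bundles and Algebraic Classical Field Theory}, arXiv:2210.15062.

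\bibitem[BV95]{BV95} D. Buchholz and R. Verch, \emph{Scaling algebras and renormalization group in algebraic quantum field theory}, Rev. Math. Phys. 7 (1995), 1195--1239.

\bibitem[FJ60]{FJ60} P. G. Federbush and K. A. Johnson, \emph{Uniqueness property of the twofold vacuum expectation}, Phys. Rev. 120 (1960), 1926.

\bibitem[Fr\"o82]{Fro82} J. Fr\"ohlich, \emph{On the triviality of $\lambda\phi^4_d$ theories and the approach to the critical point in $d\ge4$ dimensions}, Nucl. Phys. B 200 (1982), 281--296.

\bibitem[Her76]{Her76} I. W. Herbst, \emph{On canonical quantum field theories}, J. Math. Phys. 17 (1976), 1210--1221.

\bibitem[K\"al52]{Kal52} G. K\"all\'en, \emph{On the definition of the renormalization constants in quantum electrodynamics}, Helv. Phys. Acta 25 (1952), 417--434.

\bibitem[Kla16]{Kla16} L. Klaczynski, \emph{Haag's theorem in renormalised quantum field theories}, arXiv:1602.00662.

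\bibitem[Leh54]{Leh54} H. Lehmann, \emph{\"Uber Eigenschaften von Ausbreitungsfunktionen und Renormierungskonstanten quantisierter Felder}, Nuovo Cimento 11 (1954), 342--357.

\bibitem[Nel59]{Nel59} E. Nelson, \emph{Analytic vectors}, Ann. of Math. 70 (1959), 572--615.

\bibitem[Poh69]{Poh69} K. Pohlmeyer, \emph{The Jost--Schroer theorem for zero-mass fields}, Commun. Math. Phys. 12 (1969), 204--211.

\bibitem[Pow67]{Pow67} R. T. Powers, \emph{Absence of interaction as a consequence of good ultraviolet behavior in the case of a local Fermi field}, Commun. Math. Phys. 4 (1967), 145--156.

\bibitem[SW64]{SW64} R. F. Streater and A. S. Wightman, \emph{PCT, Spin and Statistics, and All That}, Benjamin, New York, 1964.

\bibitem[Str13]{Str13} F. Strocchi, \emph{An Introduction to Non-Perturbative Foundations of Quantum Field Theory}, Oxford University Press, 2013.

\end{thebibliography}

\end{document}
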